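# A short proof of the loglog step towards Erdős–Hajnal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucić, Nguyen, Scott and Seymour proved the best known general bound in the theorems of Rödl and Nikiforov. They deduced that every $n$-vertex $H$-free graph has a clique or stable set of size $2^{\Omega(\sqrt{\log n\log\log n})}$. We give a short, self-contained proof of their full theorem. The main step concerns graphs with at most $|H|^3$ vertices and uses only vertex substitution and the flipping of single pairs.

## 1. Introduction

Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and logarithms are to base 2. A *copy* of $H$ in $G$ is an isomorphism from $H$ to an induced subgraph of $G$. If there is none, $G$ is *$H$-free*. We prove the main theorem of Bucić, Nguyen, Scott and Seymour [4, 1.8].

**Theorem 1.** *For every graph $H$ there is $c>0$ with the following property. Let $0<\varepsilon<1/2$ and*
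$$\delta=2^{-c(\log\frac1\varepsilon)^2/\log\log\frac1\varepsilon}.$$
*If $G$ has fewer than $(\delta|G|)^{|H|}$ copies of $H$, then there is $T\subseteq V(G)$ with $|T|\ge\delta|G|$ such that one of $G[T],\overline G[T]$ has at most $\varepsilon\binom{|T|}2$ edges.*

**Corollary 2** ([4, 1.3]). *For every graph $H$ there is $c'>0$ such that every $H$-free graph with $n\ge2$ vertices has a clique or stable set of size at least $2^{c'\sqrt{\log n\log\log n}}$.*

### Previous work

Erdős and Hajnal [7] proved the bound $2^{c'\sqrt{\log n}}$ and conjectured $n^{c'}$. Rödl [11] obtained the conclusion of Theorem 1 for $H$-free graphs, with some $\delta(H,\varepsilon)>0$, and Nikiforov [10] allowed a few copies of $H$. Fox and Sudakov [8] obtained $\delta=2^{-O(|H|\log^2(1/\varepsilon))}$. The improvement in [4] is still the best known for general $H$; see [9] for recent context.

The only complete proof of Theorem 1 that I know is the original one. Bucić, Fox and Pham [3] derive Theorem 1 from Corollary 2 by sampling and containers, but they take the corollary from [4].

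### What is new

The statement is unchanged, and the contribution is the proof. As in [4], the main task is to find a very sparse or very dense pair $(A,B)$ in which $A$ has relative size $\varepsilon^{O(1)}$ and $B$ has constant relative size.

In [4] this is done by growing an approximate blowup inside $G$, one part at a time. For each new part and each old part, a counting lemma with three outcomes is applied, and the parts are shrunk and cleaned. Their sizes and errors are controlled by recursively defined exponents. An embedding lemma and an induction on $|H|$ complete that argument [4, 3.1 and 4.1–4.4].

Here the whole blowup is read off from one copy of a suitable small graph $J$. Call a pair $ij$ of vertices of $J$ *fixed* if changing its adjacency gives a graph with far fewer copies than $J$. In a typical copy of $J$, the vertices that could replace $i$ are then almost complete or almost anticomplete to the vertices that could replace $j$. If $J$ contains a graph $F$ with all its pairs fixed, these replacement sets already form an approximate blowup of $F$. Constructing $J$ takes a few lines and involves no error terms.

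The second simplification is in the passage from pairs to Theorem 1. A single superadditive set function replaces the three-parameter recursion of [4, 5.2], and treats all $\varepsilon\in(0,1/2)$ at once.

The proof of Theorem 1 uses no outside results. The theorem does not specify how $c$ depends on $H$. Our value is doubly exponential in a power of $|H|$, which is larger than the value that can be extracted from [4].

### Borrowed ideas

Conlon, Fox and Sudakov [6] observed that unbalanced pairs would give the loglog gain. From [4] we take the use of blowups, the changing of one adjacency at a time, and the extraction of logarithmically many successive pairs. The substitution count follows Alon, Pach and Solymosi [1]. Fixing pairs one after another appears in work on induced saturation by Bonamy, Groenland, Johnston, Morrison and Scott [2]. Our set function relaxes the familiar product of stability number and clique number, used for example in [5].

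## 2. Rare and common graphs

Fix $G$ and $H$, and let $h=|H|$. We assume $h\ge2$, since otherwise the hypothesis of Theorem 1 never holds. Put $N=h^3$, and call a graph *small* if it has between $1$ and $N$ vertices. Let $M$ be the number of small graphs up to isomorphism, and put
$$D=4N,\qquad K=D^M.$$

For nonempty $S\subseteq V(G)$, let $d(J,S)$ be the probability that a uniformly random map $V(J)\to S$ is a copy of $J$. Given $S$ and $0<y<1$, call a small graph $J$

- *rare* if $d(J,S)\le y^{4h}$;
- *common* if $d(J,U)\ge y$ for every $U\subseteq S$ with $|U|\ge y^2|S|$.

No graph is both. A small graph with a rare induced subgraph is itself rare. Say that $S$ is *$y$-polarised* if $H$ is rare and every small graph is rare or common.

We find polarised sets by making as many graphs rare as possible.

**Lemma 3.** *Let $0<x<1$ and $d(H,S)\le x^K$. Then there are $y\in[x^{K/D},x]$ and $R\subseteq S$ with $|R|\ge x^K|S|$ such that every $W\subseteq R$ with $|W|\ge y|R|$ is $y$-polarised.*

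*Proof.* Let $y_j=x^{K/D^j}$ for $0\le j\le M$. Choose the largest $j<M$ for which there exist a set $R\subseteq S$ and a family $\mathcal R$ of $j+1$ non-isomorphic small graphs, including $H$, such that
$$|R|\ge (y_0/y_j)|S|\qquad\text{and}\qquad d(J,R)\le y_j\ \text{ for all }J\in\mathcal R.$$
The value $j=0$ qualifies, with $R=S$. Put $y=y_{j+1}$, so that $y_j=y^D$.

Let $U\subseteq R$ with $|U|\ge y^3|R|$. Then $|U|\ge(y_0/y)|S|$, and every $J\in\mathcal R$ satisfies
$$d(J,U)\le (|R|/|U|)^{N}\,d(J,R)\le y^{D-3N}\le y^{4h}.$$
Every other small graph $J$ has $d(J,U)>y$, since otherwise $U$ and $\mathcal R\cup\{J\}$ would contradict the maximality of $j$.

If $W\subseteq R$ and $|W|\ge y|R|$, these bounds apply to every $U\subseteq W$ with $|U|\ge y^2|W|$. So in $W$ the members of $\mathcal R$ are rare and all other small graphs are common. ∎

## 3. The main lemma

A pair $(A,B)$ of disjoint vertex sets is *$y$-pure* if, in one of $G,\overline G$, every vertex of $B$ has at most $y|A|$ neighbours in $A$.

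To *flip* a pair of vertices is to change it from an edge to a non-edge or vice versa. To *substitute* $F$ for a vertex $v$ of $J$ is to replace $v$ by a new graph isomorphic to $F$, each of whose vertices has the same neighbours in $J-v$ as $v$ had.

**Lemma 4.** *Let $0<y\le2^{-N}$, and let $S$ be $y$-polarised with $n=|S|\ge y^{-4h}$. Then $S$ contains a $y$-pure pair $(A,B)$ with $|A|\ge y^2n$ and $|B|\ge n/(2h)$.*

*Proof.* All copies below are in $G[S]$. Let $H_0$ be a rare graph with the fewest vertices, so $2\le|H_0|\le h$. Choose $g\in V(H_0)$, and let $F=H_0-g$, with vertex set $\{1,\dots,f\}$. Then $F$ is common and $f\le h-1$.

For a copy $\varphi$ of a small graph $J$ and a vertex $v$ of $J$, let $U_v(\varphi)$ be the set of $u\in S$ such that changing $\varphi(v)$ to $u$ still gives a copy of $J$. Call $\varphi$ *flexible* if $|U_v(\varphi)|\ge y^2n$ for all $v$.

The set $U_v(\varphi)$ contains $\varphi(v)$ and depends only on the restriction of $\varphi$ to $J-v$. So for each $v$, at most $y^2n^{|J|}$ copies have $|U_v(\varphi)|<y^2n$. Since $y-Ny^2\ge y^2$,
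$$\text{every common graph $J$ has at least $y^2n^{|J|}$ flexible copies.}\tag{1}$$

**Step 1.** *If a small graph $J^*$ is obtained from a common graph $J$ by substituting $F$ for a vertex $v$, then $J^*$ is common.*

By (1), the flexible copies $\varphi$ of $J$ have at least $y^2n^{|J|-1}$ different restrictions to $J-v$. Each restriction extends to a copy of $J^*$ by any copy of $F$ in $U_v(\varphi)$. As $F$ is common, there are at least $y(y^2n)^f$ of these. Thus $d(J^*,S)\ge y^{2f+3}>y^{4h}$. So $J^*$ is not rare, and hence it is common.

**Step 2.** Call a pair of vertices of a common graph *fixed* if flipping it gives a rare graph. *There is a common graph $J$, having $F$ as an induced subgraph, in which every pair of vertices of $F$ is fixed.*

Start with $J=F$. We fix the pairs one at a time, adding $f-1$ vertices each time. All graphs that arise have at most $f+(f-1)\binom f2\le N$ vertices, so they are small.

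Suppose that a pair $ij$ of vertices of $F$ is not fixed in $J$. Substitute a graph $F'\cong F$ for $j$. By Step 1 the result is common. Now flip pairs between $i$ and $V(F')$, one at a time and each at most once, until $V(F')\cup\{i\}$ induces a graph isomorphic to $H_0$. The final graph is rare. Therefore some flip, say of $ij'$, turns a common graph $J'$ into a rare graph.

Every earlier flip involved a vertex of $F'-j'$. So, after renaming $j'$ as $j$, the graph $J'$ has $J$ as an induced subgraph. The pair $ij$ is fixed in $J'$. Every pair fixed in $J$ is still fixed in $J'$, because flipping it creates a rare induced subgraph. Replace $J$ by $J'$ and repeat.

**Step 3.** *The required pair $(A,B)$ exists.*

Suppose not, and take $J$ from Step 2. Given a flexible copy $\varphi$ of $J$, choose sets $A_i\subseteq U_i(\varphi)$ for $1\le i\le f$, each of size $\lceil y^2n\rceil\le yn$. For $w\in S\setminus A_i$, let $A_i(w)$ be the set of neighbours of $w$ in $A_i$ if $gi\in E(H_0)$, and the set of its non-neighbours in $A_i$ otherwise. Put
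$$B_i=\{w\in S\setminus A_i:\ |A_i(w)|\le y|A_i|\}.$$
The pair $(A_i,B_i)$ is $y$-pure, so $|B_i|<n/(2h)$. Hence at least $n/2-fyn\ge yn$ vertices $w\in S$ lie outside all the sets $A_i$ and $B_i$.

Consider all tuples $(\varphi,w,u_1,\dots,u_f)$ in which $\varphi$ is flexible, $w$ is such a vertex, and $u_i\in A_i(w)$ for every $i$. By (1), the proportion of $S^{|J|+1+f}$ that they occupy is at least
$$y^2\cdot y\cdot(y^3)^f\ge y^{3h}.$$
Each of these tuples satisfies one of the following:

- (a) $u_i=u_j$ for some $i<j$;
- (b) for some $i<j$, changing $\varphi(i)$ to $u_i$ and $\varphi(j)$ to $u_j$ gives a copy of $J$ with $ij$ flipped;
- (c) the map sending $g$ to $w$ and each $i$ to $u_i$ is a copy of $H_0$.

Indeed, suppose that (a) fails. Since $u_i\in U_i(\varphi)$ and $u_j\in U_j(\varphi)$, the map in (b) is injective and agrees with $J$ on every pair except possibly $ij$. So if (b) also fails, then $i\mapsto u_i$ is a copy of $F$. Then (c) holds by the definition of $A_i(w)$.

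For a given pair $i<j$, condition (a) holds on a proportion $1/n\le y^{4h}$ of $S^{|J|+1+f}$. Condition (b) holds on a proportion at most $y^{4h}$, because $ij$ is fixed. The same bound holds for (c), because $H_0$ is rare. Summing over these $f(f-1)+1\le h^2$ conditions gives $y^{3h}\le h^2y^{4h}$. This is false, since $h^2y<1$. ∎

## 4. Proof of Theorem 1

We show that $c=6KN^2$ works. Put
$$\ell=\log(1/\varepsilon)>1,\qquad x=\varepsilon^N=2^{-N\ell},\qquad r=\left\lceil\frac{2N\ell}{\log\ell}\right\rceil\le\frac{3N\ell}{\log\ell}.$$
Then
$$\ell^{\,r}\ge x^{-2}\qquad\text{and}\qquad x^{2Kr}\ge\delta.\tag{2}$$
Let $m=\delta|G|$, so that $G$ has fewer than $m^h$ copies of $H$. We may assume $m>1$, since otherwise a single vertex will do.

Call a set $T$ *thin* in a graph if it spans at most $x|T|^2+m|T|$ edges. Let $a(S)$ be the largest size of a subset of $S$ that is thin in $G$, and define $\bar a(S)$ in the same way for $\overline G$. Put
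$$\Phi(S)=a(S)\,\bar a(S).$$
This function is monotone under inclusion. Any $\lceil m\rceil$ vertices form a thin set in both graphs, so $\Phi(S)\ge m^2$ whenever $|S|\ge m$.

**Claim A.** *If $(A,B)$ is $x$-pure, then there is $A'\subseteq A$ with $|A'|\ge|A|/2$ and $\Phi(A\cup B)\ge\Phi(A')+\Phi(B)$.*

*Proof.* By symmetry, assume that each vertex of $B$ has at most $x|A|$ neighbours in $A$ in the graph $G$. Let $T\subseteq B$ be thin in $G$, with $|T|=a(B)$. Let $A'$ be the set of vertices of $A$ with at most $2x|T|$ neighbours in $T$. There are at most $x|A||T|$ edges between $A$ and $T$, so $|A'|\ge|A|/2$.

If $T'\subseteq A'$ is thin in $G$, then so is $T\cup T'$, because at most $2x|T||T'|$ edges join $T$ to $T'$. Thus $a(A\cup B)\ge a(A')+a(B)$. Multiply by $\bar a(A\cup B)$, which is at least both $\bar a(A')$ and $\bar a(B)$. ∎

**Claim B.** *If $|S|\ge x^{-2K}m$, then there is $S'\subseteq S$ with $|S'|\ge x^{2K}|S|$ and $\Phi(S')\le\Phi(S)/\ell$.*

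*Proof.* We have $d(H,S)\le(m/|S|)^h\le x^K$. Take $y$ and $R$ from Lemma 3, and note that $y\le x\le2^{-N}$ and $|R|\ge x^{-K}\ge y^{-D}$.

Let $B_0=R$. For $i=1,\dots,\lceil\ell\rceil$, apply Lemma 4 to $B_{i-1}$ to obtain a $y$-pure pair $(A_i,B_i)$ inside it. This is allowed because
$$|B_{i-1}|\ge(2h)^{-\ell}|R|\ge x|R|\ge y|R|\ge y^{-4h},$$
so $B_{i-1}$ is $y$-polarised and large enough.

Each of these pairs is $x$-pure. Claim A therefore gives $A_i'\subseteq A_i$ with
$$|A_i'|\ge\tfrac12y^3|R|\ge y^D|R|\ge x^{2K}|S|\qquad\text{and}\qquad\Phi(B_{i-1})\ge\Phi(A_i')+\Phi(B_i).$$
Summing over $i$ gives $\Phi(S)\ge\sum_i\Phi(A_i')$. So one of the $\lceil\ell\rceil$ sets $A_i'$ can serve as $S'$. ∎

By (2), $|G|\ge x^{-2Kr}m$. We can therefore apply Claim B $r$ times in succession, starting from $V(G)$ and ending with a set of size at least $m$. Hence
$$\Phi(V(G))\ge\ell^{\,r}m^2\ge(m/x)^2.$$
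So one of $G,\overline G$ has a thin set $T$ with $|T|\ge m/x$. In particular $|T|\ge\delta|G|$ and $|T|\ge2$. In that graph, the number of edges spanned by $T$ is at most
$$x|T|^2+m|T|\le2x|T|^2\le8x\binom{|T|}2\le\varepsilon\binom{|T|}2.$$
This proves Theorem 1. ∎

**Proof of Corollary 2.** This is the standard deduction. Any two vertices form a clique or a stable set, so by decreasing $c'$ we may assume that $n$ is large. Apply Theorem 1 with $\varepsilon=2^{-\ell}$, where
$$\ell=\sqrt{\frac{\log n\log\log n}{4c}}.$$
For large $n$ we have $\log\ell\ge\frac12\log\log n$. Thus $\delta\ge n^{-1/2}$, and $|T|\ge\sqrt n\ge1/\varepsilon$. One of $G[T],\overline G[T]$ has average degree at most $\varepsilon|T|$. By Turán's theorem, that graph has a stable set of size at least
$$\frac{|T|}{1+\varepsilon|T|}\ge\frac1{2\varepsilon}=2^{\ell-1}\ge2^{\ell/2}.\qquad∎$$
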